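# Boundedness and $K^2$ for log surfaces over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Contents.** 0. Introduction. 1. Standard definitions and facts. 2. Examples. 3. A method for proving boundedness. 4. Technical results. 5. Surfaces with numerically trivial $K+B$. 6. Boundedness for big and nef $K+B$. 7. Descending Chain Condition. 8. Boundedness for fixed $(K+B)^2$. 9. Concluding remarks.

## 0. Introduction

**0.1.** In [A], Alexeev proved four theorems on log surfaces $(X,B)$ over an algebraically closed field. One concerns nef $-(K+B)$. The other three concern positive $K+B$: two boundedness theorems, and the descending chain condition (D.C.C.) for $(K+B)^2$. We remove the hypothesis on the ground field from these three, with one exception, and we show that the exception is necessary.

**0.2.** Over a perfect field one simply passes to the algebraic closure. The generic fibre of a fibration in characteristic $p$, however, lives over an imperfect field, and even a regular surface may become nonreduced after base change. So the problem is about imperfect fields.

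**0.3.** Here are the results. Fix a D.C.C. set $\mathcal C\subset[0,1]$ and numbers $\varepsilon,v>0$. In each statement $B$ has coefficients in $\mathcal C$, and $(X,B)$ ranges over **all fields at once**.

1. The MR $\varepsilon$-log canonical pairs with $K+B$ big and nef and $(K+B)^2\le v$ give a bounded class $\{(X,\operatorname{supp}B)\}$ (Theorem 6.6).
2. The numbers $(K+B)^2$, for MR semi-log canonical pairs with $K+B$ ample, form a D.C.C. set (Theorem 7.1).
3. The normal MR log canonical pairs with $K+B$ ample and $(K+B)^2=v$ form a bounded class (Theorem 8.1).
4. Statement (3) holds for semi-log canonical pairs over all fields of characteristic $\ne2$ (Theorem 8.2). It fails for semi-log canonical surfaces over $\mathbb F_2(s,t)$, already with $B=0$ and $K^2=1$ (Example 2.3).

The MR conditions, taken from [A], are weaker than the usual ones; see 1.2.

**0.4.** Alexeev and Mori [AM] made much of [A] effective. Hacon, McKernan and Xu [HMX1], [HMX2] extended the three theorems to all dimensions in characteristic 0. The closest earlier work is that of Hacon and Kovács [HK], which treats algebraically closed fields of all characteristics simultaneously.

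Over imperfect fields, the boundedness results that we know of concern del Pezzo surfaces; see [BM], [BD], [Bo]. Tanaka [T3] showed that regular del Pezzo surfaces are unbounded over a non-$F$-finite field of characteristic 2 or 3. So Alexeev's first theorem, which he uses to prove the other three, fails in our generality.

**0.5.** Several ideas are borrowed. The plan of section 6 is that of [A, §7]. Counting blowups by multiplicity in 5.1 comes from [AM], and Lemma 5.4 adapts an argument of [HMX1]. The inseparable cover in 3.2 is due to Ekedahl [E]; see also [K1, II.6]. Lemma 7.2 is a variant of Maclagan's theorem [Mac].

The main additional difficulty is that residue fields of points, and fields of constants of curves, can have arbitrarily large degree. This is dealt with in 3.4, 3.5 and 5.1.

## 1. Standard definitions and facts

**1.1.** A *surface* is an integral projective scheme of dimension 2 over a field $k$, normal unless stated otherwise. Curves on it are integral. Degrees, intersection numbers and Euler characteristics are computed over $k$. No constant below depends on $k$ or on its characteristic. Pullbacks and intersections of Weil divisors are taken in Mumford's sense.

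A *boundary* is an $\mathbb R$-divisor with coefficients in $[0,1]$. We always assume $0,1\in\mathcal C$. The set $\mathcal C_+$ of finite sums of elements of $\mathcal C$ satisfies the D.C.C. A given number is a sum of positive elements of $\mathcal C$ in only finitely many ways.

**1.2. Definition.** Let $B\ge0$, let $f:Y\to X$ be the minimal resolution, and write $K_Y+B^Y=f^*(K_X+B)$. Then $B^Y\ge0$. The pair is *MR log canonical* (MR lc), *MR klt*, or *MR $\varepsilon$-lc* if the coefficients of $B^Y$ are $\le1$, $<1$, or $\le1-\varepsilon$, respectively.

Now let $X$ be reduced, projective, $S_2$ and of pure dimension 2. Suppose that its codimension one points are regular or *nodes*, that is, planar double points with reduced tangent cone over the residue field [K2, 1.41]. Suppose that $K_X+B$ is $\mathbb R$-Cartier and that no component of $B$ lies in the nonnormal locus. Let $\bar X$ be the normalization and $\bar D$ the conductor. The pair is *(MR) semi-log canonical* if $(\bar X,\bar D+\bar B)$ is (MR) log canonical.

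**1.3. Definition.** A class of schemes with closed subschemes $(X,S)$, over varying fields, is *bounded* if there are embeddings $X\subset\mathbb P^n_k$, with $n$ fixed, for which $X$ and $S$ have finitely many Hilbert polynomials. All members then come by base change from one family of finite type over $\mathbb Z$. For a class $\{(X,\sum b_jB_j)\}$ we require this of every $(X,B_j)$, and we require finitely many coefficient vectors.

**1.4.** For a curve $C$ on a regular surface put $d_C=h^0(\mathcal O_C)$. It divides the degree of every line bundle on $C$, and
$$(K+C)C=2d_C(g_C-1),\qquad g_C\in\mathbb Z_{\ge0}.$$
If $C^2<0$ and $KC<0$, then $C$ is a *$(-1)$-curve*: it is obtained by blowing up a regular point of degree $d_C$. If $C^2<0$ and $C$ has coefficient $\le1-\varepsilon$ in $\Theta\ge0$, then adjunction gives
$$-\varepsilon C^2\le(K+\Theta)C+2d_C.\tag{1.4.1}$$

**1.5. Negativity.** Write $R=R^+-R^-$ with effective parts having no common component. Suppose $R^-$ has negative definite support and $RE\le0$ for all its components $E$. Then $R\ge0$, because $0\ge RR^-\ge-(R^-)^2$.

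**1.6.** We use the following results of Lipman [L, §§4, 12, 23, 27].

A negative definite set of curves on a regular surface is *rational* if $H^1(\mathcal O_G)=0$ for all effective $G$ supported on it. Such a set can be contracted to rational singularities of a projective surface. Line bundles of degree zero on the contracted curves descend. In particular, rational singularities are $\mathbb Q$-factorial.

The minimal resolution of a rational singularity $x$ is obtained by repeatedly blowing up singular points. On it $\mathfrak m_x\mathcal O=\mathcal O(-G_x)$, where $G_x$ is the fundamental cycle. The first blowup extracts the curves with $G_xE<0$, and $-G_x^2=\deg(x)(\operatorname{embdim}x-1)$.

**1.7.** The cone and contraction theorems and the Minimal Model Program hold for $\mathbb Q$-factorial surfaces with any boundary, over any field [T2]. A Mori fibre space $V\to T$ either has $\rho(V)=1$, or $T$ is a curve, $\rho(V)=2$, and $K$ has degree $-2$ on the generic fibre.

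**1.8. Zariski's Jacobian criterion** [Mat, §30]. A subscheme of $\mathbb A^n_k$ of pure codimension $c$, with equations $f_j$, is regular exactly where the matrix $(\partial_if_j)$ has rank $c$. Here the $\partial_i$ are the partial derivatives together with the derivations of $k$, applied to the coefficients.

## 2. Examples

**2.1. Example.** Let $k=\mathbb F_p(s_0,\dots,s_3)$ and $q=p^e\ge5$. The surface $\sum s_ix_i^q=0$ in $\mathbb P^3$ is regular by 1.8 and has ample $K$. Over $\bar k$ it is a $q$-fold plane.

One might pass to the normalization of the reduced geometric surface, but the boundary arising there can have coefficients greater than 1. For such divisors the D.C.C. is false. On $\mathbb F_n$, with negative section $\sigma$ and fibre $F$, the divisor $K+3\sigma+(n+3)F$ has volume $1/n$.

**2.2. Example (Fibrations).** Take a log canonical pair of any dimension and characteristic, with coefficients in $\mathcal C$. Suppose it has a projective fibration of relative dimension 2, with $K+B$ big on the generic fibre. By 7.1 the volume of this fibre lies in a D.C.C. set depending only on $\mathcal C$. Nothing is assumed about the closed fibres.

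**2.3. Example (Unbounded stable surfaces).** Let $k=\mathbb F_2(s,t)$ and let $C\subset\mathbb P^2$ be the curve $x^4+sy^4+tz^4=0$. It is regular by 1.8, and $K+C=\mathcal O(1)$.

All partial derivatives of the equation vanish, so $\Omega_{C/k}=\Omega_{\mathbb P^2}|_C$ has rank 2. Thus $F=k(C)$ has degree 4 over $kF^2$, with generators $u=x/z$ and $w=y/z$. The subfield
$$F_n=kF^2(u+u^{2n}w)$$
defines an inseparable double cover $\nu:C\to C_n$ of regular curves.

Let $\mathcal O_{X_n}\subset\mathcal O_{\mathbb P^2}$ consist of the functions whose restriction to $C$ lies in $\mathcal O_{C_n}$. It contains $k$ and all squares, so it defines a projective scheme $X_n$ with normalization $\mathbb P^2$ and conductor $C$. The quotient $Q=\mathcal O_{\mathbb P^2}/\mathcal O_{X_n}=\mathcal O_C/\mathcal O_{C_n}$ is a line bundle on $C_n$. Hence $X_n$ is $S_2$.

At the generic point of $C_n$ the tangent cone is $\eta^2=w^2\xi^2$. Since $w\notin F_n$, this is a node. Squares of local generators of $\mathcal O(K+C)$ descend, so $2K_{X_n}$ is Cartier. Therefore $X_n$ is semi-log canonical, $K_{X_n}$ is ample, and $K_{X_n}^2=1$.

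We have $\nu^*Q\cong\Omega_{C/C_n}$. The forms $du$ and $dw$ give sections of $\Omega_{C/C_n}(2)$ with ratio $u^{2n}$, a function of degree $8n$. So $2\deg Q\ge8n-8$, and
$$\chi(\mathcal O_{X_n})=1-\chi(Q)=1-\tfrac12\big(\chi(\mathcal O_C)+\deg Q\big)\longrightarrow-\infty .$$
The class $\{X_n\}$ is not bounded.

## 3. A method for proving boundedness

**3.1. Lemma.** *If $L$ is a big and nef Cartier divisor on a surface $X$, then $(K+3L)L\ge0$.*

*Proof.* We may assume that $X$ is regular and $k=H^0(\mathcal O_X)$. Let $Z$ be the normalization of $(X_{\bar k})_{\rm red}$. By the main theorem of [T1], the pullback of $K_X$ is $K_Z$ plus an effective divisor. Pulling back multiplies all intersection numbers by one positive constant. Resolving $Z$, we are reduced to a smooth surface over $\bar k$.

Contract $L$-trivial $(-1)$-curves until none remains. Each $K$-negative extremal ray then contains a curve with $-KC\le3$ and $LC\ge1$. So $K+3L$ is nef. ∎

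**3.2. Lemma.** *Let $L$ be an ample Cartier divisor and $M$ an ample $\mathbb Q$-Cartier Weil divisor with $ML>(K+3L)L$. Then $H^i(X,K+M)=0$ for $i>0$.*

*Proof.* By duality only $H^1(X,-M)$ is in question. In characteristic 0 it vanishes for every ample $M$ [S]. In characteristic $p$ we have $H^1(X,-p^eM)=0$ for $e\gg0$, by the Enriques–Severi–Zariski lemma. All $p^eM$ satisfy the hypothesis. So it suffices to show that Frobenius $H^1(-M)\to H^1(-pM)$ is injective.

Suppose a nontrivial cocycle $u_{ij}$ satisfies $u_{ij}^p=v_i-v_j$, with $v_i$ local sections of $\mathcal O(-pM)$. The $v_i$ are not $p$-th powers in $k(X)$, since otherwise their roots would trivialize the cocycle.

Over the regular locus, the equations $z_i^p=v_i$, glued by $z_i-z_j=u_{ij}$, define an integral hypersurface in a torsor under $\mathcal O(-M)$. By adjunction its dualizing sheaf is the pullback of $K+M-pM$. So the normalization $\pi:X'\to X$ in its function field satisfies $K_{X'}\le\pi^*(K-(p-1)M)$. This gives $(K_{X'}+3\pi^*L)\pi^*L<0$, contrary to 3.1. ∎

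**3.3. Lemma.** *Let $G$ be a projective Cohen–Macaulay scheme of pure dimension 1, and let $H$ be ample with $H^1(G,2H)=0$. Then $7H$ is very ample.*

*Proof.* We may take $k=\bar k$. By [CFHR, Theorem 1.1], a divisor is very ample if it has degree $\ge2p_a(G')+1$ on every subcurve $G'$, reduced or not. We have $H^1(G',2H)=0$. Hence $2p_a(G')+1=3-2\chi(\mathcal O_{G'})\le3+4HG'\le7HG'$. ∎

**3.4. Theorem.** *Let $K_X$ be $\mathbb Q$-Cartier, $L$ ample and Cartier, and $aL-K$ nef for an integer $a\ge0$. Then $mL$ is very ample for some $m\le42a+126$.*

*Suppose also that $L^2\le a$, and that $S$ is a reduced $\mathbb Q$-Cartier divisor with $aL-K-S$ nef. Then $(X,S)$ lies in a bounded class depending only on $a$.*

*Proof.* By 3.2, $mL$ and $mL-S$ have no higher cohomology for $m\ge2a+4$. A quadratic polynomial has at most two roots, so some $H=mL$ with $2a+4\le m\le2a+6$ has a member $G$.

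We get $H^1(G,2H)=0$, and sections of $7H|_G$ lift to $X$. By 3.3, $H'=7H$ is base point free. The sheaf $\mathcal O_X$ is 3-regular with respect to $H'$. So $3H'$ is normally generated, hence very ample.

To bound Hilbert polynomials, replace $k$ by $k(t)$ and take a finite map $X\to\mathbb P^2$ given by sections of $H'$. It is flat of degree $H'^2$. Fix a rational point $y\in\mathbb P^2$.

Suppose a section of $jH'$ vanishes modulo $\mathfrak m_y^{j+1}$. Its norm is a form of degree $jH'^2$ with multiplicity $\ge(j+1)H'^2$ at $y$, so the norm is zero. Since $X$ is integral, the section is zero. Therefore
$$0\le\chi(jH'-S)\le\chi(jH')\le\tbinom{j+2}{2}H'^2\qquad(j\ge1).$$
The values $j=1,2,3$ leave finitely many possibilities for both polynomials. ∎

Resolution does not commute with inseparable base change, so Noetherian induction does not directly give the next statement.

**3.5. Lemma.** *Let $X$ run through a bounded class of surfaces with rational singularities, and fix $r$. Assume that over each singular point, either all curves $E$ of the minimal resolution have $KE=0$, or there are at most $r$ of them, each with $-E^2\le rd_E$. Then the sum of $d_E$ over all exceptional curves is bounded.*

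*Proof.* Let $X$ lie in a regular variety $M$ of dimension $n$. Let $J_X\subset\mathcal O_X$ be generated by the determinants $\det(\partial_if_j)$ of size $n-2$, where $f_j\in I_X$ and the $\partial_i$ are local derivations of $\mathcal O_M$, not necessarily $k$-linear.

Take $M=\mathbb P^n$. By 1.8, determinants of bounded degree cut out a finite scheme supported on the singular points. Its length is bounded by Bézout's theorem. Hence the number and degrees of the singular points $x$ are bounded, and $\mathfrak m_x^c\subset J_{X,x}$ with $c$ bounded.

Let $X'\subset M'$ be the blowup of a singular point $x$. We claim that
$$J_X\mathcal O_{X'}\subset\mathfrak m_xJ_{X'}.$$
Let $t\in\mathfrak m_x$ define the exceptional divisor in a chart. For any derivation $\partial$, the derivation $\partial'=t\partial$ is regular on that chart. If $f\in I_X\cap\mathfrak m_x^e$, then $f=t^ef'$ with $f'\in I_{X'}$, and $\partial f\equiv t^{e-1}\partial'f'$ modulo $I_{X'}$. Since $x$ is singular, $I_X$ has generators of which fewer than $n-2$ lie outside $\mathfrak m_x^2$. So each determinant in these generators acquires a factor $t$. This proves the claim.

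Iterating, we see that a curve $E$ over $x$ is extracted after at most $\operatorname{ord}_EJ_X\le c\operatorname{ord}_E\mathfrak m_x$ blowups of its centre.

Suppose all curves over $x$ have $KE=0$. Then $E^2=-2d_E$, and $(-E_iE_j/d_{E_i})$ is a Cartan matrix of finite type. So the coefficients of $G_x$ are at most 6, and each curve has at most 3 neighbours. By 1.6 each blowup extracts fewer than $n$ curves, and so produces at most $3n$ singular points. At most $6c$ rounds of blowups occur. So the number of curves over $x$ is bounded in this case too.

Finally, some curve over $x$ has $d_E\le-G_x^2\le n\deg x$. If $E'$ meets $E$, then $d_{E'}^2\le(EE')^2<E^2E'^2$, which bounds $d_{E'}/d_E$. Connectedness finishes the proof. ∎

## 4. Technical results

**4.1. Lemma.** *Let $\Theta$ be a boundary on a regular surface. Let $F$ be a connected, reduced, negative definite divisor with $(K+\Theta)E=0$ for all $E\subset F$.*

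1. *If $\Theta$ has coefficients $<1$, then $F$ is rational.*
2. *Suppose $F$ is not rational and is the exceptional fibre of the minimal resolution of $x\in X$. Then $\Theta=F$ near $F$, and $K_X$ is Cartier at $x$.*

*Proof.* Let $G$ be a minimal effective divisor on $F$ with $H^1(\mathcal O_G)\neq0$. By duality $\omega_G$ has a nonzero section. By minimality this section is nonzero on each $E\subset G$. So $(G-\Theta)E=(K+G)E\ge0$.

Negativity gives $G\le\Theta$, which proves (1). It follows further that $G$ is reduced, $\Theta=G$ near $G$, and $\omega_G\cong\mathcal O_G$.

In (2), a further curve of $F$ meeting $G$ would have $(K+\Theta)E>0$. So $G=F$. We have $FE=-KE\le0$ for all $E\subset F$, and $F^2<0$. Thus $H^1(\omega_F(-mF))=H^0(\mathcal O_F(mF))^*=0$ for $m\ge1$. The generator of $\mathcal O(K+F)|_F$ therefore lifts to all thickenings of $F$. Apply the theorem on formal functions. ∎

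**4.2. Lemma.** *Let $\Delta$ be a boundary on a regular surface $Y$, with $K+\Delta$ pseudoeffective. Let $K+\Delta=P+N$ be the Zariski decomposition, and put $\Theta=\Delta-N$.*

*There is a birational morphism $g:Y\to Y'$ to a regular surface such that $\Theta'=g_*\Theta\ge0$ and $P=g^*(K+\Theta')$. We may require either that $g$ contracts only curves with negative coefficient in $\Theta$, or that $Y'$ has no $P$-trivial $(-1)$-curve.*

*Proof.* The divisor $\Theta^-$ is supported on $N$. If it is nonzero, then $K\Theta^-=-\Theta\Theta^-\le(\Theta^-)^2<0$. So it contains a $P$-trivial $(-1)$-curve. Contract this curve and repeat. For the second version, go on contracting $P$-trivial $(-1)$-curves. ∎

**4.3. Lemma.** *In 4.2, write $\Delta=\sum c_jC_j$, and suppose that $P^2=0$ and $P\not\equiv0$.*

1. *If $P\Delta>0$, then $\sum n_jc_j=2$, where the sum is over the $j$ with $PC_j>0$ and the $n_j$ are positive integers.*
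2. *If $E$ is a $P$-trivial component of $\Delta$, then $K+\Delta-\eta E$ is pseudoeffective for small $\eta>0$.*

*Proof.* Take $Y'$ without $P$-trivial $(-1)$-curves. Note that $\rho(Y')\ge2$ and $KP=-P\Delta$.

Suppose $KP<0$. Then the face $P^\perp$ of $\overline{NE}(Y')$ contains a $K$-negative extremal ray. This ray must define a conic bundle, whose fibres are proportional to $P$. Restriction to the generic fibre gives (1). In (2), $E$ lies in a fibre, so $P-\eta E$ is pseudoeffective.

Suppose $KP=0$. Then all components of $\Theta'$ are $P$-trivial. We show that $K+(1-\eta)\Theta'=P-\eta\Theta'$ is nef for small $\eta$. By the cone theorem it suffices to test curves with $C^2\le0$.

If $PC=0$ and $C^2<0$, then $\Theta'C=-KC\le0$. If $PC=0=C^2$, then $C$ is proportional to $P$, so $\Theta'C=0$. If $PC>0$, then $KC/d_C$ is an integer $\ge-2$, and $\Theta'C/d_C$ lies in the discrete semigroup generated by the coefficients of $\Theta'$. So one $\eta$ works for all these curves.

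Hence $\Theta'^2\ge0$, and $\Theta'$ is proportional to $P$ by the Hodge index theorem. The curve $E$ lies in $N$ or in $g^*\Theta'\ge\Theta$. In both cases (2) follows. ∎

**4.4. Lemma.** *There is $\eta=\eta(\mathcal C)\in(0,1)$ such that $\mathcal C_+$ does not meet $(2,2/(1-\eta)]$ and the following holds.*

*Let $S$ be a curve on a surface $V$, and let $\Gamma$ have coefficients in $\mathcal C$ and not contain $S$. If $(V,S+(1-\eta)\Gamma)$ is MR lc and $(K+S+(1-\eta)\Gamma)S\le0$, then $(K+S+\Gamma)S\le0$.*

*Proof.* The set
$$\mathcal D=\{1-(1-\sigma)/m:\ \sigma\in\mathcal C_+\cap[0,1],\ m\ge1\}$$
contains $\mathcal C$ and satisfies the D.C.C. Choose $\eta$ so that $\mathcal D_+$ misses $(i,i/(1-\eta)]$ for $i=1,2$. Write the pullback of $K+S+t\Gamma$ to the minimal resolution as $K+S+\Theta_t$.

Fix a singular point of $V$ on $S$. For a curve $C$ over it, let $e_C\in(0,1]$ be its coefficient in $\Theta_0$, and put $e_S=1$. For an exceptional curve $E$, with $w=-E^2/d_E$, adjunction gives
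$$\sum_{C\ne E}e_C\frac{CE}{d_E}=2-2g_E-w(1-e_E).$$
The left side is positive. So $g_E=0$, hence $w\ge2$, and the sum is at most $2e_E$. In particular $e_E\ge e_C/2$ for every neighbour $C$.

Suppose that all exceptional curves meeting $S$ over our point have $e_E=1$. Then $\Gamma$ misses the point, by the MR lc assumption.

Otherwise put $E_0=S$ and choose a neighbour $E_1$ with $e_1<1$. Assume that $E_j$ meets $E_{j-1}$ and $e_j<e_{j-1}$. Then $E_{j-1}E_j=d_{E_j}$, and the other neighbours contribute less than $e_j$ to the sum. Each of them has coefficient $\ge e_j/2$. So there is at most one, $E_{j+1}$, and it satisfies $E_jE_{j+1}=d_{E_j}$ and $e_{j+1}<e_j$.

Thus the fibre is a chain $E_1,\dots,E_r$, with all $d_{E_j}$ equal to one number $d$, and $S$ meets only $E_1$. Let $m_j$ be the determinant of $(-E_aE_b/d)_{a,b>j}$. Solving the linear system, we find that $E_1$ has coefficient
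$$1-\frac{1-t\sigma}{m_0}\quad\text{in }\Theta_t,\qquad\text{where }\sigma=\sum_jm_j\frac{\Gamma E_j}{d}\in\mathcal C_+.$$
The MR lc assumption gives $(1-\eta)\sigma\le1$, hence $\sigma\le1$.

It follows that $\phi(t)=2+(K+S+\Theta_t)S/d_S$ satisfies $\phi(1)\in\mathcal D_+$. It is affine with $\phi(0)\ge0$. So $(1-\eta)\phi(1)\le\phi(1-\eta)\le2$, and therefore $\phi(1)\le2$. ∎

## 5. Surfaces with numerically trivial $K+B$

**5.1. Theorem.** *Let $Y$ be regular, $K+B\equiv0$, and $B\ne0$ with coefficients in $[0,1-\varepsilon]$. Then $\rho(Y)$ and the sum of the coefficients of $B$ are at most a constant $A(\varepsilon)$.*

*Proof.* Contracting $(-1)$-curves, we reach a regular Mori fibre space $Y_0$. Let $B_0=\sum b_jC_j$ be the image of $B$. Let $d_j$ be the number $d_C$ of the strict transform of $C_j$ on $Y$. On every surface between $Y$ and $Y_0$, (1.4.1) gives $-C^2\le2d_C/\varepsilon$.

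We cannot bound $K_{Y_0}^2$. We find instead a number $\tau>0$ such that
$$\text{all centres of }Y\to Y_0\text{ have degree}\ge\tau,\qquad B_0^2\le\frac{36\tau}{\varepsilon},\qquad\sum b_jd_j\le\frac{36\tau}\varepsilon.\tag{5.1.1}$$

Suppose one of these surfaces has $\rho=2$, $K^2>0$ and a $K$-negative extremal ray. Then its other ray contains a curve $\Gamma$, and $\Gamma^2\le0$. If $-K$ is ample, this is the cone theorem. Otherwise Nakai's criterion gives a curve with $K\Gamma\ge0$, which is negative by the Hodge index theorem. In both cases $-K\Gamma\le2d_\Gamma$.

*Case 1: $\rho(Y_0)=1$.* Put $H=-K_{Y_0}$ and $\tau=\varepsilon H^2/36$. By 3.1 every curve is numerically $aH$ with $a\ge1/3$. So $\sum b_j\le3$. Also $\sum b_jd_j\le HB_0=H^2=B_0^2$.

Let $x\in Y_0$ be a centre of degree $d$. To prove $d\ge\tau$ we may assume $H^2\ge18d$. Blow up $x$, with exceptional curve $E$, and take $\Gamma\equiv aH-\mu E$ as above. Then $d_\Gamma\le\Gamma E=\mu d$, so
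$$aH^2=-K\Gamma+E\Gamma\le3\mu d.$$
Consequently
$$\tfrac12\mu^2d\le\mu^2d-a^2H^2=-\Gamma^2\le2\mu d/\varepsilon .$$
So $\mu\le4/\varepsilon$ and $H^2\le9\mu d\le36d/\varepsilon$. Points infinitely near to $x$ have degree at least $d$.

*Case 2: $Y_0\to T$ is a conic bundle.* Let $\tau$ be the least degree of a closed point of $T$, and let $F$ be the fibre over such a point. A curve of degree $n$ over $T$ has $d_C\le FC=n\tau$. So the horizontal part $B^h$ contributes at most $2\tau$ to $\sum b_jd_j$, and $(B^h)^2\ge-4\tau/\varepsilon$.

If $K^2>0$, take $\Gamma$ as above, of degree $n$ over $T$. From $(K+\frac2n\Gamma)^2=0$ we get
$$K^2=-\tfrac4nK\Gamma-\tfrac4{n^2}\Gamma^2\le16\tau/\varepsilon.$$
So $B_0^2\le16\tau/\varepsilon$ in any case, and the vertical part satisfies
$$-KB^v=\tfrac12\big(B_0^2-(B^h)^2\big)\le10\tau/\varepsilon.$$
A vertical component has $\tau\le d_j\le-KC_j$. This proves (5.1.1), and also $\sum b_j\le12/\varepsilon$.

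*Counting the blowups.* Let $m_x$ be the multiplicity of the strict transform of $B_0$ at a centre $x$. On $Y$ this transform has square $\ge-\frac2\varepsilon\sum b_jd_j$. So (5.1.1) gives $\sum m_x^2\le108/\varepsilon^2$. This bounds the number of centres with $m_x\ge\varepsilon/2$.

The curve created at $x$ has coefficient $\operatorname{mult}_x-1\ge0$, where the multiplicity is that of the whole current boundary. If $m_x<\varepsilon/2$, then $x$ must therefore lie on two exceptional curves. The new coefficient is smaller than each of theirs by at least $\varepsilon/2$.

A new curve meets at most two older exceptional curves. So the centres with $m_x<\varepsilon/2$ form binary trees of depth $\le2/\varepsilon$, growing from the centres already counted. This bounds $\rho(Y)$, and then also the sum of the coefficients. ∎

**5.2. Corollary.** *There is $I=I(\varepsilon)$ with the following property. If $(X,B)$ is MR $\varepsilon$-lc, $K+B\equiv0$ and $B\neq0$, then $IS$ is Cartier for every Weil divisor $S$.*

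*If moreover $\rho(X)=1$, then every effective $\sum c_jC_j\equiv-K$ satisfies $\sum n_jc_j=r$ for some positive integers $n_j$ and $r\le3I$.*

*Proof.* The singularities are rational by 4.1. The integer matrix $(-E_iE_j/d_{E_i})$ of exceptional curves has size $\le A(\varepsilon)$ and diagonal entries $\le2/\varepsilon$. Hadamard's inequality bounds its determinant, and hence the denominators in the pullback of $S$. Now use 1.6.

For the last claim, express $IK$ and $IC_j$ in terms of the ample generator of the numerical Cartier classes, and apply 3.1. ∎

**5.3. Construction.** Let $X$ have rational singularities, let $(X,\Phi)$ be MR lc, and let $K+\Phi\equiv0$. Let $S$ be a curve on the minimal resolution $Y$ with coefficient $s>0$ in $\Phi^Y$.

Contract all exceptional curves other than $S$, obtaining $(X',\Phi')$. Run the Minimal Model Program for $K+\Phi'-sS\equiv-sS$. It never contracts $S$. It ends with a Mori fibre space $V\to T$ on which $S$ is relatively ample.

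Since $Y$ dominates the minimal resolution of $V$, the MR conditions of numerically trivial pairs pass from $X$ to $V$.

**5.4. Lemma.** *Let $(X,B)$ be MR klt, with coefficients in $\mathcal C$ and $K+B\equiv0$. If $\Phi\ge(1-\eta(\mathcal C))B$ and $K+\Phi\equiv0$, then $(X,\Phi)$ is MR klt.*

*Proof.* Suppose not. Moving $\Phi$ towards $B$, we may assume that it is MR lc and that some curve $S$ has coefficient 1 in $\Phi^Y$. Apply 5.3.

The image of $B^Y$ on $V$ is $aS+\Gamma$, with $a<1$ and the coefficients of $\Gamma$ in $\mathcal C$. So $K+S+\Gamma\equiv(1-a)S$ is relatively ample. On the other hand, $K+S+(1-\eta)\Gamma$ is MR lc and relatively nonpositive. This contradicts 4.4, on the generic fibre if $T$ is a curve, and on $S$ if $T$ is a point. ∎

**5.5. Theorem.** *The coefficients of MR klt pairs $(X,B)$ with $K+B\equiv0$ and coefficients in $\mathcal C$ form a finite set.*

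*Proof.* It suffices to show that these pairs are MR $\varepsilon$-lc for a fixed $\varepsilon$. Indeed, 5.3 and 5.2 then place each coefficient in an equation $\sum n_jb_j=r$ with $r$ a bounded integer, and 1.1 applies.

Suppose instead that there is a sequence of pairs and curves $S$ whose coefficients $a$ in $B^Y$ increase strictly to 1. We suppress the index and pass to subsequences freely. Add the numbers $a$ to $\mathcal C$ and apply 5.3, obtaining $(V,aS+\Gamma)$. If $T$ is a curve, the generic fibre contradicts 1.1. So $\rho(V)=1$.

*Step 1: $\Gamma=0$.* Let $C\equiv tS$ be a component of $\Gamma$, with coefficient $c$. Neither of the divisors
$$aS+\Gamma+(1-a)(S-C/t),\qquad aS+\Gamma+(C-tS)$$
is MR klt. Once $1-a\le\eta^2ac$, one of them is $\ge(1-\eta)(aS+\Gamma)$. This contradicts 5.4.

*Step 2.* Suppose that the exceptional curves on the minimal resolutions of the $V$ have coefficients $\le1-\varepsilon$. Replace $aS$ by the average of many numerically equivalent effective divisors that miss the singular points and have no common components. The new pair is MR $\varepsilon$-lc. By 5.2, $na$ is a bounded integer for some integer $n>0$. This is impossible as $a$ increases to 1.

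*Step 3.* So there are exceptional curves $S'$ whose coefficients $a'$ increase strictly to 1. Add these to $\mathcal C$ and apply 5.3 to $S'$. The surface $X'$ has $\rho=2$ and boundary $aS+a'S'$. A fibration is excluded as before, and by Step 1 the program must contract $S$. Thus $S^2<0$ and $S'^2<0$ on $X'$.

The divisor $S+S'$ supports a big and nef divisor. So $K+S+S'\equiv(1-a)S+(1-a')S'$ is positive on one of the two curves, say on $S$. For $a,a'>1-\eta$ we have
$$(K+S+(1-\eta)S')S\le(1-a)S^2<0.$$
By 4.4, the pair $(X',S+(1-\eta)S')$ is not MR lc.

Hence for some $u\in(a,1)$ the pair $(X',uS+(1-\eta)S')$ is MR lc and has an exceptional curve $E$ of coefficient 1 over a point of $S$. On the surface extracting only $E$,
$$(K+E+(1-\eta)(S+S'))E\le0<(K+E+S+S')E .$$
This contradicts 4.4. ∎

## 6. Boundedness for big and nef $K+B$

**6.1. Theorem.** *There is $\delta=\delta(\mathcal C)>0$ with the following property. If $Y$ is regular, $B$ has coefficients in $\mathcal C$, and $K+B$ is big, then $K+(1-2\delta)B$ is big.*

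*Proof.* Otherwise there is a sequence of pairs whose thresholds $\lambda=\inf\{t\ge0:K+tB\text{ is big}\}$ increase strictly to 1. Write $K+\lambda B=P+N$. Then $P^2=0$.

If $P\not\equiv0$, then $PB>0$, and 4.3(1) gives $2/\lambda\in\mathcal C_+$. This happens only finitely often.

If $P\equiv0$, apply 4.2 and contract the image of $N$, using 4.1. We get an MR klt pair with $K_X+\lambda B_X\equiv0$. Here $B_X\ne0$, since $K_X+B_X$ is big. The products of our $\lambda$ with elements of $\mathcal C$ form a D.C.C. set. By 5.5, along a subsequence $\lambda b$ is constant for some coefficient $b$ of $B_X$. Then $b$ decreases strictly, a contradiction. ∎

**6.2. Theorem.** *Let $Y$ be regular and let $K+\sum b_jB_j$ be big, with $\varepsilon\le b_j\le1-\varepsilon$. Then one can discard all but $r(\varepsilon)$ of the components and keep the divisor big.*

*Proof.* Assume that no component of $B=\sum_{j=1}^rb_jB_j$ can be discarded, and that $r>1+2/\varepsilon$. Let $t\in(0,b_1]$ be least such that $K+B-tB_1$ is not big, and let $P$ be the positive part of this divisor.

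Suppose $P\not\equiv0$. Then $PB_1>0$. By 4.3(1) some other component, say $B_2$, is $P$-trivial. Take the largest $s\le b_2$ such that $K+B-tB_1-sB_2$ is pseudoeffective. By the Hodge index theorem its positive part is numerically $cP$.

If $c>0$, then $s=b_2$ by 4.3(2). Since $cP+tB_1$ is big, $B_2$ could then be discarded. So $c=0$.

In all cases we obtain a boundary $\Delta\le B$, differing from $B$ in at most two coefficients, such that $K+\Delta\equiv N$ has trivial positive part. Apply the first version of 4.2.

No $B_j$ has negative coefficient in $\Theta$. Otherwise, for small $c>0$, the big divisor $c(K+B)+(1-c)(K+\Theta)$ would be $\le K+B-b_jB_j$. So $g$ contracts no $B_j$.

*Case 1: $\Theta'\ne0$.* Apply 5.1 to $Y'$. At most $A(\varepsilon)$ of the $B_j$ lie in $N$, since their images are negative definite. All but two of the others have coefficient $\ge\varepsilon$ in $\Theta'$. So $r\le2+A(\varepsilon)+A(\varepsilon)/\varepsilon$.

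*Case 2: $\Theta'=0$.* Then $K_{Y'}\equiv0$, and $K_Y$ is numerically an effective divisor whose support is the whole exceptional locus. So a partial sum $B''$ has $K+B''$ big exactly when $g_*B''$ is big.

Thus the curves $C_j=g(B_j)$ form a minimal set which is not negative semidefinite. If some $C_j^2\ge0$, then $r\le2$. Otherwise $(-C_iC_j/d_{C_i})$ is a generalized Cartan matrix of hyperbolic type. Such matrices have size at most 10 [C+]. ∎

**6.3. Definition.** Let $Y$ be regular and $\Theta$ a boundary. The pair is *admissible* if $P=K+\Theta$ is big and nef, and every curve whose coefficient is not in $\mathcal C$ satisfies $PC=0\le KC$. It is *minimal* if, in addition, it has no $P$-trivial $(-1)$-curve.

A *crossing* of a reduced divisor $D$ is a point where $D$ consists of two regular components meeting transversally.

The *numerical type* of $(Y,D,L)$ consists of the intersection numbers among $K$, $L$ and the components of $D$, together with the list of crossings, their degrees and the components through them.

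**6.4. Theorem.** *Let $(Y,\Theta)$ be admissible with $P^2\le v$. Assume that it is minimal, or that its coefficients are $<1$. Then there are a big and nef Cartier divisor $L$, a reduced divisor $D$, and a birational morphism $Y\to Z$ to a regular surface, such that:*

1. *$D$ contains $\operatorname{supp}\Theta$, all $L$-trivial curves, and all curves with $PC=0\le KC$.*
2. *$L=q(K+\Xi)$, where $q=q(\mathcal C)$ and $\Xi$ is supported on $D$. Moreover $\Xi\le(1-\delta)\Theta$ along every curve with $PC>0$.*
3. *$L$ descends to $Z$, and $(Y,D)$ is obtained from its image $(Z,D_Z)$ by repeatedly blowing up crossings and taking reduced total transforms.*
4. *For given $\mathcal C$ and $v$, the triples $(Z,D_Z,L)$ have finitely many numerical types.*

*Proof. Step 1: the divisor $L$.* Let $\Delta$ be obtained from $\Theta$ by raising to 1 the coefficients outside $\mathcal C$. Apply 6.1, round the coefficients up, and apply 6.2. We get a boundary $B''\le(1-\delta)\Delta$ with $K+B''$ big. It has boundedly many components, and its coefficients lie in $\frac1\ell\mathbb Z$ for some $\ell=\ell(\mathcal C)$.

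Let $P_1=K+\Xi$ be its positive part. By 1.5, $P_1\le P$. Hence $P_1^2\le P_1P\le P^2$.

By 4.2 there is $g:Y\to Y_1$ with $P_1=g^*(K+\Theta_1)$, with $0\le\Theta_1\le g_*B''$, and with no $P_1$-trivial $(-1)$-curve on $Y_1$. The negative part $g_*B''-\Theta_1$ has boundedly many components. Each satisfies $-E^2\le2\ell d_E$ by (1.4.1). As in 5.2, $\Theta_1$ has bounded denominators. So $L=qP_1$ is integral for some $q=q(\mathcal C)$.

Let $D$ be the union of the curves listed in (1), and put $D_1=g_*D$.

*Step 2: the $L$-trivial curves on $Y_1$.* By 4.1 they contract to rational singularities of a surface $W$, on which $L$ is ample and Cartier. Let $C$ be a curve on $W$, with strict transform $C_1$. By (1.4.1),
$$C^2\ge C_1^2\ge-3\ell\,LC.$$
Since $K_W=L/q-\Theta_W$, where $\Theta_W$ is the image of $\Theta_1$, the divisor $(3\ell+1)L-K_W$ is nef. So $W$ is bounded by 3.4.

An $L$-trivial curve on $Y_1$ has $\Theta_1E=-KE\le0$. So an exceptional fibre either lies in $\operatorname{supp}\Theta_1$, or is disjoint from it and $K$-trivial. By 3.5 the number of $L$-trivial curves, and all their numerical invariants, are bounded.

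*Step 3: $LD$ is bounded.* By 3.1, $L\Theta=LP-LK\le qv+3q^2v$. A $P$-trivial curve with $KE>0$ has coefficient at least $KE/(-E^2)\ge1/3$ in $\Theta$. So only the $P$-trivial curves with $KE=0$ remain to be considered.

These have $E^2=-2d_E$. Summing over them, put $G=L+\sum\frac{LE}{2d_E}E$. The Hodge index theorem gives
$$\tfrac12\sum LE\le\sum\frac{(LE)^2}{2d_E}\le G^2\le\frac{(GP)^2}{P^2}\le q^2v.$$

It follows that $D_1$ has boundedly many components. Their squares are bounded below by Step 2. Their squares and mutual intersections are bounded above by the Hodge index theorem. Since $K=L/q-\Theta_1$, the triples $(Y_1,D_1,L)$ have finitely many numerical types.

*Step 4: the centres of $g$.* The image of $P$ on each intermediate surface is nef. So a curve $E$ created at a point $x$ has coefficient
$$0\le\theta_E\le\operatorname{mult}_x-1,\tag{6.4.1}$$
where the multiplicity is that of the current image of $\Theta$. In particular all centres lie on the total transform of $D_1$.

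Suppose this reduced transform is regular at $x$. Then $x$ lies on a single curve, of coefficient 1, and $\theta_E=0$. The blowup is crepant, and by (6.4.1) so are all later blowups over $x$. This produces a $P$-trivial $(-1)$-curve on $Y$, contrary to our assumptions. So every centre is a singular point of the total transform.

Let $Z\to Y_1$ consist of those blowups whose centres are not crossings. Then (3) holds.

*Step 5.* Let $\tilde D_1$ be the normalization of $D_1$, and put $\gamma=\chi(\mathcal O_{\tilde D_1})-\chi(\mathcal O_{D_1})$. This number is bounded, because $h^0$ of a normalized component divides both $LC$ and $C^2$.

Blowing up a point of degree $d$ and multiplicity $m$ lowers $\gamma$ for the strict transform by $dm(m-1)/2$. So blowups of total degree $\le\gamma$ make the strict transform regular. It then meets the reduced exceptional divisor in degree $\le2\gamma$. At a point of local intersection multiplicity $i$, at most $i$ further blowups, of the same degree, give simple normal crossings.

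The resulting surface dominates $Z$. So the centres of $Z\to Y_1$ have total degree $\le3\gamma$ and bounded multiplicities. This proves (4). ∎

**6.5. Lemma.** *Suppose that the triples $(Y,D,L)$ of 6.4 have finitely many numerical types.*

1. *If $R$ is a bounded linear combination of $K$, $L$ and the components of $D$, then $|RC|\le c\,LC$ for all curves with $LC>0$, with $c$ bounded.*
2. *Let $f:Y\to X$ contract some components of $D$. Let $S\subset f(D)$ be a reduced divisor, with $K_X$ and $S$ both $\mathbb Q$-Cartier. Let $H$ be an ample Cartier divisor such that $f^*H$ is a combination as in (1), and $f^*H\cdot C\ge LC$ for all $C\not\subset D$. Then $\{(X,S)\}$ is bounded.*

*Proof.* By the Hodge index theorem, $\|R\|^2=2(LR)^2/L^2-R^2$ defines a norm with $|RR'|\le\|R\|\,\|R'\|$. If $LC>0$, then $d_C\le LC$, and adjunction gives $\|C\|^2\le4(LC)^2+\|K\|\,\|C\|$. So $\|C\|\le(2+\|K\|)LC$, which proves (1).

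In (2), $aH-K_X$ and $aH-K_X-S$ are nef for a bounded $a$. On curves outside $D$ this follows from (1), and on $D$ from the numerical type. Apply 3.4. ∎

**6.6. Theorem.** *Fix $\varepsilon$, $v$ and $\mathcal C$. Consider the MR $\varepsilon$-lc pairs $(X,B)$ over all fields, with coefficients in $\mathcal C$, with $K+B$ big and nef, and with $(K+B)^2\le v$. The class $\{(X,\operatorname{supp}B)\}$ is bounded.*

*Proof.* Apply 6.4 to the minimal resolution $(Y,B^Y)$. By (6.4.1), blowing up a crossing with coefficients $\theta'$, $\theta''$ creates a coefficient $\le\min(\theta',\theta'')-\varepsilon$. So $Y\to Z$ consists of boundedly many blowups, and $(Y,D,L)$ has finitely many numerical types.

For each type, choose an integral divisor $R$ supported on the $L$-trivial curves and negative on each of them. By 6.5(1), for a bounded $m$ the divisor $mL-R$ is ample, and $(mL-R)C\ge LC$ for all curves $C$.

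The singularities of $X$ are rational, so a bounded multiple $H$ of $f_*(mL-R)$ is Cartier. Since $f^*f_*(mL-R)\ge mL-R$, the divisor $H$ satisfies the conditions of 6.5(2). ∎

## 7. Descending Chain Condition

**7.1. Theorem.** *The numbers $(K+B)^2$, for MR semi-log canonical pairs over all fields with coefficients in $\mathcal C$ and $K+B$ ample, satisfy the D.C.C. So do the volumes of $K+B$ for regular surfaces over all fields, where $B$ is any divisor with coefficients in $\mathcal C$.*

We first compare pairs that may be defined over different fields.

**7.2. Lemma.** *Give $\mathbb N^2\times\mathcal C$ the product order. Every infinite sequence of finitely generated upward closed subsets has an infinite subsequence that is nonincreasing under inclusion.*

*Proof.* The complement of such a set is a finite union of boxes $\{x<a,\ y<b,\ z<c\}$, with $a,b\in\mathbb N\cup\{\infty\}$ and $c\in\mathcal C\cup\{\infty\}$. A finite product of well-ordered sets is well-quasi-ordered. By Higman's lemma [Hi], so is the set of finite lists of triples $(a,b,c)$ under domination. ∎

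**7.3.** Consider minimal admissible pairs for which $(Z,D_Z,L)$ has a fixed numerical type. Let $x$ be a crossing of $D_Z$, of degree $d$.

Label the two branches at $x$ by $(1,0)$ and $(0,1)$. Label by $u+u'$ the curve obtained by blowing up the crossing of $E_u$ and $E_{u'}$. In this way the components of $D_Z$ and the curves over its crossings are indexed by a set depending only on the type.

Let $\alpha$ be the log discrepancy of $(Y,\Theta)$, viewed as a function on this set. At $x$ it extends to a homogeneous piecewise linear function $\alpha\ge0$ on $\mathbb R^2_{\ge0}$. If the neighbours of $E_u$ on $Y$ satisfy $u'+u''=wu$, then
$$PE_u=d\,\big(w\alpha(u)-\alpha(u')-\alpha(u'')\big).$$
So $\alpha$ is concave, and its interior corners are the $u$ with $PE_u>0$. Being superadditive and nonnegative, it is monotone: $u_0\le u$ implies $\alpha(u_0)\le\alpha(u)$.

**7.4. Theorem.** *In any infinite sequence of pairs as in 7.3, there are indices $s<t$ such that either $P_s^2<P_t^2$, or $P_s^2=P_t^2$ and $\alpha_s=\alpha_t$.*

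*Proof.* For each crossing, take the upward closed set generated by the points $(u,1-\alpha(u))$, where $u$ is an interior corner. By admissibility these points lie in $\mathbb N^2\times\mathcal C$.

To each component of $D_Z$ attach its coefficient if $P$ is positive on its strict transform, and $\infty$ otherwise. By 7.2 we find $s<t$ such that, from $s$ to $t$, none of the sets grows and none of the attached numbers decreases.

We claim that $\alpha_s(E)\ge\alpha_t(E)$ whenever $P_tE>0$. For components of $D_Z$ this is immediate. For a corner $u$ of $\alpha_t$, there is a corner $u_0\le u$ of $\alpha_s$ with $\alpha_s(u_0)\ge\alpha_t(u)$. Monotonicity of $\alpha_s$ proves the claim.

Blow up crossings on $Y_t$ until all labels occurring on $Y_s$ appear. On the resulting surface put $P'=K+\sum(1-\alpha_s(E))E$, the sum being over the labelled curves. The square of $P'$ and its degrees on labelled curves depend only on the type and on $\alpha_s$. So $P'^2=P_s^2$, and $P'E\ge0$ for labelled $E$.

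By the claim, the negative part of $R=P_t-P'$ consists of $P_t$-trivial curves. So $R\ge0$ by 1.5, and
$$P_t^2-P_s^2=RP_t+RP'\ge0.$$
If equality holds, then $R$ is supported on $P_t$-trivial curves and $R^2=0$. Hence $R=0$, that is, $\alpha_s=\alpha_t$. ∎

*Proof of 7.1.* By 6.4 and 7.4, the numbers $P^2$ of minimal admissible pairs satisfy the D.C.C. By the second version of 4.2, every positive volume in the second statement is such a number. In the first statement, $(K+B)^2$ is a finite sum of such numbers, one for each component of the normalization. ∎

## 8. Boundedness for fixed $(K+B)^2$

**8.1. Theorem.** *The normal MR lc pairs $(X,B)$ over all fields, with coefficients in $\mathcal C$, with $K+B$ ample, and with $(K+B)^2=v$, form a bounded class.*

*Proof.* The minimal resolution $(Y,B^Y)$ is minimal admissible. By 6.4 and 7.4 there are finitely many possibilities for the type of $Z$ and the function $\alpha$. Every $(-1)$-curve of $Y$ over $Z$ is a corner of $\alpha$, so $\alpha$ determines which blowups occur. Hence there are finitely many possibilities for the type of $(Y,D,L)$ together with the coefficients of $B^Y$.

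For each possibility, choose a rational divisor $B'\ge(1-\delta)B$ in the smallest rational affine subspace containing $B$. Take it so close to $B$ that $K+B'$ has positive square and is positive on the curves of $f(D)$.

By 6.4(2) and 1.5, the divisor $f^*(K+B')-L/q$ is effective and supported on $D$. So $K+B'$ is ample by Nakai's criterion.

By 4.1, each singularity of $X$ is rational, or is Gorenstein and lies off $B$. Therefore $K_X$ and the components of $B$ are $\mathbb Q$-Cartier, and $H=r(K+B')$ is Cartier for a bounded multiple $r$ of $q$. Apply 6.5(2). ∎

**8.2. Theorem.** *The same holds for semi-log canonical pairs over all fields of characteristic $\ne2$.*

*Proof.* By 7.1 and 1.1, the normalization has boundedly many components, and their volumes lie in a finite set. So 8.1 applies to $(\bar X,\bar D+\bar B)$.

Choose $B'$ as in its proof, for all components at once. Being $\mathbb R$-Cartier is a rational affine condition on the coefficients, so $K_X+B'$ is $\mathbb Q$-Cartier. Take a bounded even $r$ such that $rB'$ is integral and $\bar H=r(K+\bar D+\bar B')$ is Cartier. The remaining assertions can be checked over the separable closure, so assume that $k$ is separably closed.

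Let $C$ be the normalization of $\bar D$, and let $\iota$ be the gluing involution. We use the following facts from [K2, 2.31, 5.8, 5.12].

- The curve $\bar D$ has only nodes, and $\bar B$ misses them. The different has coefficient 1 at the points of $C$ above them.
- We have $\bar H|_C=r(K_C+\operatorname{Diff})$, and the different is $\iota$-invariant.
- A section of a multiple of $\bar H$ descends to $X$ exactly when its restriction to $C$ is $\iota$-invariant.

By our assumptions on $k$, each node of $\bar D$ has two branches, both with the residue field of the node.

*Step 1: $2r(K_X+B')$ is Cartier.* For each finite extension $\kappa\subset\bar k$ of $k$, choose a generator $e_\kappa$ of $\omega_{\kappa/k}$. These fields have no nontrivial $k$-automorphisms. Work near the finite set lying over a closed point of $X$.

At a node of $\bar D$, lift a generator of $\omega_{\bar D}$ to $\omega_{\bar X}(\bar D)$. The $r$-th power of the lift generates $\bar H$, because it does so on $C$. The lift has opposite residues on the two branches, and $r$ is even. So $\bar H$ has a generator $s$ with leading coefficient $e_\kappa^r$ on both branches of every node.

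Choose a generator $\sigma$ of $\bar H|_C$ with leading coefficient $e_\kappa^r$ wherever the different has coefficient 1. Then $\sigma\cdot\iota^*\sigma/s^2$ is a unit on $C$, equal to 1 above the nodes. It is therefore a unit on $\bar D$, and it lifts to a unit $u$ on $\bar X$.

The generator $us^2$ of $2\bar H$ descends to $X$. It generates $\mathcal O_X(2r(K+B'))$ in codimension one, hence everywhere by $S_2$.

*Step 2: boundedness.* Let $D\subset X$ be the conductor. There is an exact sequence
$$0\to\mathcal O_{\bar X}(-\bar D)\to\mathcal O_X\to\mathcal O_D\to0.$$
Let $H$ be a large bounded multiple of $2r(K+B')$. By the boundedness in 8.1, the sheaves $\mathcal O_{\bar X}(jH-\bar D)$, for $j\ge1$, are globally generated and have no higher cohomology.

Let $\Sigma$ be the image in $C/\iota$ of the points above the nodes. It has bounded degree, and $\mathcal O_D$ contains $\mathcal O_{C/\iota}(-\Sigma)$ with finite colength. The group $H^1(C/\iota,jH-\Sigma)$ is a direct summand of the corresponding group on $C$. The latter vanishes, because $K_C$ has bounded degree on each component. So $H^1(D,jH)=0$ for $j\ge1$.

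Thus $jH$ has no higher cohomology on $X$. By 3.3, $7H$ is base point free. As in 3.4, $21H$ is very ample. Finally $0\le\chi(X,jH)\le h^0(\bar X,jH)$, which bounds the Hilbert polynomial of $X$.

Let $S$ be a component of $B$, with strict transform $\bar S$. Then $\mathcal O_S\subset\mathcal O_{\bar S}$ contains the ideal of the finite scheme $\bar S\cap\bar D$, whose length is bounded. So $S$ is bounded as well. ∎

## 9. Concluding remarks

**9.1.** Example 2.3 uses inseparable nodes along a geometrically nonreduced curve. The normalizations of such surfaces remain bounded, by 7.1 and 8.1; only the gluing is unbounded. We have not determined the weakest extra hypothesis that restores 8.2 in characteristic 2.

**9.2.** The constant of 5.1 is effective. The proofs of 5.5 and 7.4 use subsequences, so we obtain no explicit bounds in the main theorems.

**9.3.** By 7.1 there is a smallest value of $K^2$ among stable surfaces over all fields. We do not know whether it is attained over an algebraically closed field, nor whether imperfect fields contribute any new values of $K^2$.
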